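\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Proliferating particles and the FKPP equation:\\
a short proof of uniform convergence, with a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli, Leimbach and Olivera studied Brownian particles that branch at a rate
depending on a mollified empirical density. Their main theorem states that this
density converges to the solution of the FKPP equation in Sobolev spaces
$W^{\alpha,2}$, hence locally uniformly. Under their assumptions and in every
dimension, we derive uniform convergence on the whole space from one scalar
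martingale inequality and Gronwall's lemma. We obtain their Sobolev convergence,
in a stronger form, for $\alpha\le2$, and for all their exponents away from
$t=0$. Two counterexamples show that the theorem cannot hold in its stated
generality.
\end{abstract}

\section{Introduction}

The Fisher--Kolmogorov--Petrovskii--Piskunov (FKPP) equation
\begin{equation}\label{FKPP}
\partial_tu=\Delta u+u(1-u),\qquad u|_{t=0}=u_0,
\end{equation}
models a population, of cells for example, that diffuses and grows until it
fills the available room. Its microscopic counterpart here is a system of
Brownian particles in which a particle at $x$ divides at rate $(1-h^N_t(x))^+$.
The function $h^N_t$ is the empirical measure, smoothed at the scale
$N^{-\beta/d}$. Since the rate is evaluated at the positions of the particles,
one wants $h^N$ to converge to $u$ uniformly in space. Flandoli, Leimbach and
Olivera \cite{FLO} approached this question, for $\beta<1/2$, through Sobolev
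estimates and compactness.

We subtract the mild equations for $h^N$ and $u$, and use two observations.
First, the rate is both Lipschitz and bounded. The reaction terms therefore
differ by at most a constant times $\|h^N_t-u_t\|_\infty$, plus a commutator
controlled by the modulus of continuity of $u$. No preliminary estimate on $h^N$
is needed. Second, each Fourier mode of the noise is a scalar stochastic
integral whose quadratic variation is bounded, path by path, in terms of the
number of particles. These observations are Lemmas \ref{main} and \ref{noise}.
They replace the tightness estimates, the Aubin--Lions lemma and the
identification of limit points.

The theorem of \cite{FLO} also needs a correction, because the initial
assumptions do not prevent irregular behaviour near $t=0$. Section
\ref{results} says exactly which parts we prove, which parts are false, and
which range we leave undecided.

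\subsection{Comparison with related problems and results}

Moderate interaction, and its use in deriving reaction--diffusion equations, go
back to Oelschl\"ager \cite{Oel1,Oel2}. We take the model and the mild
formulation from \cite{FLO}, but use none of its lemmas. All references are to
its arXiv version, which we have not compared with the journal version. The
central estimate there, Lemma 4, relies on Lemma 16, according to which
$(I-\Delta)^{\alpha/2}e^{t\Delta}$ preserves positivity. This fails for
$0<t<\alpha/2$. The symbol $(1+|\xi|^2)^{\alpha/2}e^{-t|\xi|^2}$ then exceeds its
value at the origin for small $\xi\ne0$, so it is not the Fourier transform of a
nonnegative kernel.

The idea of replacing compactness by a Gronwall estimate between mild equations
is not ours. It was used by Olivera, Richard and Toma\v{s}evi\'c \cite{ORT} for
singular drifts. The closest work is that of Cavallazzi, Richard and
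Toma\v{s}evi\'c \cite{CRT}, who apply it to a branching system with a
Keller--Segel drift and a truncated logistic death rate, and obtain rates in
$L^1\cap L^r$. They assume a smooth compactly supported mollifier and spatial
moments of the initial data. Their proof uses an a priori bound on the mollified
density and infinite-dimensional martingale inequalities. For the present model
we need none of these.

Flandoli and Huang \cite{FH} reach the local regime $\beta=1$ for a modified
model with deaths, in the weak topology of measures. Other locally regulated
populations with an FKPP limit are treated in \cite{EKLRT}.

Two further devices are borrowed. Cutting time at the relaxation scale, as in
Lemma \ref{noise}, is a standard way to bound the maximum of an
Ornstein--Uhlenbeck process. The iteration of Section \ref{positive} follows the
Nash--Moser principle that rapid convergence in a weak norm compensates for
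growth in a strong one.

\subsection{The microscopic model}

At time zero there are $N$ particles in $\R^d$. Each particle $a$ moves during
its life by $dX^a_t=\sqrt2\,dB^a_t$. At rate $f(h^N_t(X^a_t))$ it is replaced by
two particles at the same position. The Brownian motions, the Poisson clocks
driving the divisions and the initial configuration are independent. Here
$f(r)=(1-r)^+$ and
\[
S^N_t=\frac1N\sum_{a\text{ alive at }t}\delta_{X^a_t},\qquad
h^N_t=\theta_N*S^N_t,\qquad
\theta_N(x)=\epsilon^{-d}\theta(x/\epsilon),\qquad \epsilon=N^{-\beta/d}.
\]

\subsection{Assumptions and main result}\label{results}

Fix $T>0$ and write $H^s=W^{s,2}(\R^d)$. The assumptions are those of
\cite{FLO}.
\begin{itemize}
\item[(A1)] $0<\beta<\frac12$, and $\theta$ is a probability density in
$H^{\alpha_0}$, where $\frac d2<\alpha_0\le\frac{d(1-\beta)}{2\beta}$.
\item[(A2)] $u_0$ is integrable and uniformly continuous, $0\le u_0\le1$, and
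$S^N_0\to u_0\,dx$ weakly, in probability. For some $\rho_0\ge\alpha_0-1$, we
have $\sup_NE\|h^N_0\|^2_{H^{\rho_0}}<\infty$.
\end{itemize}
Theorem 1 of \cite{FLO} asserts that, for every $\alpha\in(d/2,\alpha_0)$, $h^N$
converges in probability to the weak solution of \eqref{FKPP}
\begin{itemize}
\item[(C1)] in the weak star topology of $L^\infty(0,T;L^2)$,
\item[(C2)] in the weak topology of $L^2(0,T;H^\alpha)$,
\item[(C3)] in the strong topology of $L^2(0,T;H^\alpha_{loc})$.
\end{itemize}
In a weak topology, convergence in probability means that the pairing with each
test function converges in probability.

\begin{theorem}\label{thm}
Assume (A1) and (A2), and let $u$ be the unique weak solution of \eqref{FKPP}.
Then $h^N\to u$ in probability
\begin{itemize}
\item[(i)] in the norm of $L^2(0,T;C_b(\R^d))$, and in the norm of
$L^2(0,T;H^\alpha)$ for every $\alpha<\alpha_0$ with $\alpha\le2$;
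\item[(ii)] in the weak star topology of $L^\infty(0,T;L^2)$, with norms bounded
in probability, if $\rho_0\ge0$;
\item[(iii)] in the norm of $L^\infty(\tau,T;H^\alpha)$, for every
$\alpha<\alpha_0$ and every $\tau\in(0,T)$.
\end{itemize}
\end{theorem}

The condition $\rho_0\ge0$ is automatic when $\alpha_0\ge1$, in particular when
$d\ge2$. It cannot be dropped, and $\tau$ cannot in general be taken equal to
zero.

\begin{proposition}\label{counter}
Let $\beta,\theta,\alpha_0$ satisfy (A1), and let $u_0(x)=e^{-\pi|x|^2}$.
\begin{itemize}
\item[(a)] If $7/2<\alpha<\alpha_0$, there are initial configurations satisfying
(A2), with $\rho_0=\alpha_0$, for which (C2) and (C3) fail.
\item[(b)] If $\alpha_0<1$, there are initial configurations satisfying (A2),
with $\rho_0=\alpha_0-1$, for which (C1) fails.
\end{itemize}
\end{proposition}

For instance, (a) applies to $d=1$, a Gaussian $\theta$, $\beta=1/11$,
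$\alpha_0=5$ and $\alpha=4$.

Thus (C1) holds when $\rho_0\ge0$ and can fail otherwise. Assertions (C2) and
(C3) hold for $\alpha\le2$, hold for every $\alpha$ once an arbitrarily short
initial time interval is removed, and can fail for $\alpha>7/2$. For
$2<\alpha\le7/2$ we do not decide whether that interval has to be removed.

The proof of (i) and (ii) ends in Section \ref{zero}. The rest of Section
\ref{limit} serves only for (iii). Proposition \ref{counter} is proved in the
Appendix.

\section{Preparation}

We usually omit the superscript $N$. Constants $C$ are deterministic and do not
depend on $N$ or $t$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$.

\subsection{Heat semigroup and Sobolev spaces}

Let $A=\Delta$, $\jb\xi=(1+|\xi|^2)^{1/2}$ and
$\hat\mu(\xi)=\int e^{-i\xi\cdot x}\mu(dx)$. The norm of $H^s$ is
$(2\pi)^{-d/2}\|\jb\xi^s\hat\phi\|_2$, and $H^s\subset C_b$ for $s>d/2$. For
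$0<t\le T$, $k\in\R$ and $r\ge0$,
\begin{equation}\label{heat}
\|e^{tA}\phi\|_{H^{k+r}}\le Ct^{-r/2}\|\phi\|_{H^k},\qquad
\|e^{tA}\phi\|_\infty\le Ct^{-1/2}\|\phi\|_d .
\end{equation}
Since $\int_0^Te^{-t|\xi|^2}dt\le C\jb\xi^{-2}$, Plancherel's identity and
Young's inequality in time give
\begin{gather}
\|e^{tA}\phi\|_{L^2(0,T;H^{k+1})}\le C\|\phi\|_{H^k},\label{gain1}\\
\Big\|\int_0^te^{(t-s)A}D_s\,ds\Big\|_{L^2(0,T;H^2)\cap L^\infty(0,T;L^2)}
\le C\|D\|_{L^2(0,T;L^2)}.\label{gain2}
\end{gather}
We have $\hat\theta_N(\xi)=\hat\theta(\epsilon\xi)$ and
$\jb\xi\le\epsilon^{-1}\jb{\epsilon\xi}$. So (A1) yields
\begin{equation}\label{scale}
N^{-1/2}\le\epsilon^{\alpha_0+d/2},\qquad
N^{-1/2}\|\theta_N\|_{H^s}\le C\epsilon^{\alpha_0-s}\quad(0\le s\le\alpha_0).
\end{equation}

\subsection{Total mass and mild formulation}

The mass $m_t=S_t(\R^d)=\|h_t\|_1$ is nondecreasing. As $f(h)\le1$, the number
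$Nm_T$ is stochastically dominated by the total size of $N$ independent Yule
processes of rate one. These sizes are geometric with mean $e^T$, so
\begin{equation}\label{mass}
\sup_NE\,m_T^p<\infty\quad(p<\infty),\qquad P(m_T\le2e^T)\to1 .
\end{equation}
It\^o's formula with the test function $e^{-i\xi\cdot x}$ gives
\[
d\hat S_t(\xi)=-|\xi|^2\hat S_t(\xi)\,dt+\widehat{f(h_t)S_t}(\xi)\,dt+dM^\xi_t .
\]
The martingale $M^\xi$ is the sum of the Brownian integrals
$-\frac{i\sqrt2}{N}\int e^{-i\xi\cdot X^a}\xi\cdot dB^a$ over the lives of the
particles, and of compensated jumps of modulus $1/N$, one at each division.
Adding the quadratic variations of its real and imaginary parts, we get
\begin{equation}\label{QV}
d[M^\xi]_t=\frac{2|\xi|^2}{N}\,m_t\,dt+\frac1N\,dm_t .
\end{equation}
Define the finite signed measure $W_t$ by
\begin{equation}\label{mild}
S_t=e^{tA}S_0+\int_0^te^{(t-s)A}\big(f(h_s)S_s\big)\,ds+W_t ,
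\end{equation}
and put $Z_t=\theta_N*W_t$. Variation of constants shows that
$\hat W_t(\xi)=\int_0^te^{-(t-s)|\xi|^2}dM^\xi_s$.

\subsection{The limit equation}

Until the end of Section \ref{zero} we use only that the probability density
$u_0$ is bounded, not that $u_0\le1$. This will matter in the Appendix. The
function $g(r)=r^+f(r)$ is $1$-Lipschitz and $0\le g(r)\le r^+$. Picard
iteration gives a unique bounded solution of
\begin{equation}\label{mildu}
u_t=e^{tA}u_0+\int_0^te^{(t-s)A}g(u_s)\,ds ,
\end{equation}
and it satisfies
\begin{equation}\label{uprop}
u\ge0,\qquad\|u_t\|_1\le e^t,\qquad
\|u_t(\cdot+z)-u_t\|_\infty\le e^t\|u_0(\cdot+z)-u_0\|_\infty .
\end{equation}
If $u_0\le1$, then $u\le1$ by the comparison principle. Hence $u$ is a weak
solution of \eqref{FKPP}, that is, a measurable function with values in $[0,1]$
which satisfies the time-integrated equation against test functions in
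$C_c^\infty(\R^d)$. It is the only one. Indeed, a weak solution mollified in
space is a bounded solution of an inhomogeneous heat equation, so it obeys
Duhamel's formula. Removing the mollifier gives \eqref{mildu}.

\section{Main estimate on the martingale term}

\begin{lemma}\label{noise}
For every $p\ge2$ and $\xi\in\R^d$,
\begin{equation}\label{mode}
E\sup_{t\le T}|\hat W_t(\xi)|^p\le C_p\,\jb\xi^2N^{-p/2}.
\end{equation}
Consequently $E\sup_{t\le T}\|Z_t\|_{H^\alpha}^2\to0$ for every
$\alpha<\alpha_0$.
\end{lemma}

\begin{proof}
By \eqref{QV}, the martingale $Y_t=\int_0^te^{s|\xi|^2}dM^\xi_s$ satisfies
$[Y]_t\le2e^{2t|\xi|^2}m_T/N$. Cut $[0,T]$ into at most $(T+1)\jb\xi^2$ intervals
of length at most $\jb\xi^{-2}$. On such an interval $[t',t'']$,
\[
|\hat W_t(\xi)|=e^{-t|\xi|^2}|Y_t|\le e^{1-t''|\xi|^2}\sup_{s\le t''}|Y_s| .
\]
By the Burkholder--Davis--Gundy inequality and \eqref{mass}, the $p$-th moment
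of the right side is at most $C_pN^{-p/2}$. Summing over the intervals gives
\eqref{mode}.

We may assume $\alpha\ge0$. Choose $p$ with $\alpha+2/p<\alpha_0$. By
\eqref{mode}, Jensen's inequality and \eqref{scale},
\[
E\sup_{t\le T}\|Z_t\|^2_{H^\alpha}
\le\frac CN\int\jb\xi^{2\alpha+4/p}|\hat\theta_N(\xi)|^2d\xi
\le C\epsilon^{2(\alpha_0-\alpha-2/p)}\to0 .\qedhere
\]
\end{proof}

\section{Main estimate on $h^N_t-u_t$}

Convolve \eqref{mild} with $\theta_N$ and subtract \eqref{mildu}. This gives
\begin{equation}\label{diff}
h_t-u_t=G_t+\int_0^te^{(t-s)A}D_s\,ds,
\end{equation}
where
\[
G_t=e^{tA}(h_0-u_0)+Z_t,\qquad D_t=\theta_N*\big(f(h_t)S_t\big)-f(u_t)u_t .
\]
Put $w_t=\|h_t-u_t\|_\infty$ and
$\omega_N=\int\theta(z)\|u_0(\cdot+\epsilon z)-u_0\|_\infty\,dz$. By uniform
continuity and dominated convergence, $\omega_N\to0$.

\begin{lemma}\label{main}
On the event $\{m_T\le2e^T\}$, for all $t\le T$,
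\[
w_t\le\|G_t\|_\infty+C\int_0^T\|G_s\|_\infty\,ds+C\omega_N^{1/d},\qquad
\|D_t\|_2^2\le C(w_t+\omega_N).
\]
\end{lemma}

\begin{proof}
Omitting the time index, write
\begin{gather*}
D=\theta_N*\big((f(h)-f(u))S\big)+f(u)(h-u)+R,\\
R(x)=\int\theta_N(x-y)\big[f(u(y))-f(u(x))\big]S(dy).
\end{gather*}
Let $U=\sup_{[0,T]\times\R^d}u$, so that $h\le U+w$. Since
$|f(h)-f(u)|\le\min(w,1)$, the first term of $D$ is bounded in modulus by
$\min(w,1)(U+w)\le(U+1)w$. The second is bounded by $w$. The third satisfies
$|R|\le h\le U+w$. Therefore
\begin{equation}\label{pointwise}
|D|\le(U+3)\,w+\bar R,\qquad\text{where }\bar R=\min(|R|,U).
\end{equation}
The substitution $x=y+\epsilon z$ and \eqref{uprop} give
$\|R\|_1\le m_Te^T\omega_N$. Hence $\|\bar R\|_q\le C\omega_N^{1/q}$ for
$1\le q<\infty$.

Insert \eqref{pointwise} in \eqref{diff} and apply the second bound of
\eqref{heat} to $\bar R$. We obtain
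\[
w_t\le\|G_t\|_\infty+C\omega_N^{1/d}+(U+3)\int_0^tw_s\,ds .
\]
For fixed $N$ the function $w$ is bounded, because
$h\le m_T\|\theta_N\|_\infty$. Gronwall's lemma now gives the first claim.

For the second, $|D|\le h+u$ gives $\|D\|_1\le3e^T$, and \eqref{pointwise} gives
$|D|\le\min(|D|,Cw)+\bar R$. Thus
$\|D\|_2\le(Cw\|D\|_1)^{1/2}+\|\bar R\|_2$.
\end{proof}

\section{Passage to the limit}\label{limit}

\subsection{Proof of (i) and (ii)}\label{zero}

\textbf{Step 1.} For each $\xi$, the variables
$\hat h_0(\xi)=\hat\theta(\epsilon\xi)\hat S_0(\xi)$ are bounded by $1$ and
converge in probability to $\hat u_0(\xi)$. Fatou's lemma and (A2) show that
$u_0\in H^{\rho_0}$. Let $r<\rho_0$. The frequencies $|\xi|>L$ contribute at most
$CL^{2(r-\rho_0)}$ to $E\|h_0-u_0\|^2_{H^r}$, and dominated convergence applies
to the others. Hence
\begin{equation}\label{data}
E\|h_0-u_0\|^2_{H^r}\to0\qquad(r<\rho_0).
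\end{equation}
Take $r=\alpha-1$ and use \eqref{heat}, \eqref{gain1} and Lemma \ref{noise}. For
all $\alpha<\alpha_0$ and $\tau>0$ we find
\begin{equation}\label{Gconv}
G\to0\quad\text{in }L^2(0,T;H^\alpha)\text{ and in }L^\infty(\tau,T;H^\alpha),
\quad\text{in probability.}
\end{equation}

\textbf{Step 2.} Choose $\alpha>d/2$ in \eqref{Gconv}. Lemma \ref{main} and
\eqref{mass} give
\begin{equation}\label{wconv}
\int_0^Tw_t^2\,dt\to0,\qquad\sup_{\tau\le t\le T}w_t\to0,\qquad
\int_0^T\|D_t\|_2^2\,dt\to0
\end{equation}
in probability. The first limit is the uniform convergence in (i). By the third
limit and \eqref{gain2}, the integral in \eqref{diff} tends to zero in
$L^2(0,T;H^2)$ and in $L^\infty(0,T;L^2)$. With \eqref{Gconv}, this proves (i).

\textbf{Step 3.} Let $\rho_0\ge0$. By Step 2 and Lemma \ref{noise}, the function
$h_t-u_t-e^{tA}(h_0-u_0)$ tends to zero in probability in the norm of
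$L^\infty(0,T;L^2)$. Moreover $E\|h_0-u_0\|_2^2\le C$, so the norms of $h$ are
bounded in probability. The pairing of $e^{tA}(h_0-u_0)$ with
$\phi\in L^1(0,T;L^2)$ equals $\langle h_0-u_0,\psi\rangle$, where
$\psi=\int_0^Te^{tA}\phi_t\,dt\in L^2$. It tends to zero in probability, by
\eqref{data} with $r=-1$ and the density of $H^1$ in $L^2$. This proves (ii).
\qed

\subsection{Proof of (iii)}\label{positive}

For positive times the density stays below $1$, so the corner of $f$ plays no
role. We use this to approximate $h$ very rapidly by regular functions. We may
assume $d/2<\alpha<\alpha_0$ and $\tau\le1$. Constants may now depend on $\tau$.

We need the classical product estimate \cite[Chapter 2]{BCD}
\begin{equation}\label{tame}
\|\phi\psi\|_{H^k}\le C\big(\|\phi\|_\infty\|\psi\|_{H^k}
+\|\psi\|_\infty\|\phi\|_{H^k}\big),\qquad k\ge0 .
\end{equation}
It shows that multiplication by $v\in H^\alpha$ has norm at most
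$C\|v\|_{H^\alpha}$ on $H^\alpha$. By duality and interpolation, the same holds
on $H^k$ for $|k|\le\alpha$.

\textbf{Step 1: the limit.} If $u$ is bounded in $H^k$ on $[\sigma,T]$, then so
is $u-u^2$, by \eqref{tame}. By \eqref{mildu} and \eqref{heat}, $u$ is then
bounded in $H^{k+1}$ on $[\sigma',T]$ for each $\sigma'>\sigma$. Starting from
$k=0$, we see that $u$ is bounded in every $H^k$ on $[\tau/2,T]$.

Next, $(\partial_t-\Delta+1)(1-u)=(1-u)^2\ge0$, so
$1-u_t\ge e^{-t}(1-e^{tA}u_0)$. For $t>0$ the function $e^{tA}u_0$ is continuous,
is smaller than $1$ and vanishes at infinity. Its maximum does not increase with
$t$. Hence $\sup_{[\tau/2,T]\times\R^d}u<1$.

\textbf{Step 2: a norm for the noise.} Fix $\alpha'$ with
$\alpha<\alpha'<\min(\alpha_0,\alpha+1)$. Put $\gamma=(d+3)/p$ and
$\frac1q=\frac12-\frac1p$, with $p$ so large that $\alpha-\gamma>d/2$ and
$q(\alpha'+\gamma)<2\alpha_0$. Define $\|\mu\|_\F=\|\jb\xi^{-\gamma}\hat\mu\|_p$.
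Then
\begin{equation}\label{Fnorm}
\|v\mu\|_\F\le C\|v\|_{H^\alpha}\|\mu\|_\F,\qquad
\|\theta_N*\mu\|_{H^{\alpha'}}\le C\epsilon^{-\alpha'-\gamma-d/2}\|\mu\|_\F .
\end{equation}
The first bound follows from
$\jb\xi^{-\gamma}\le C\jb\eta^\gamma\jb{\xi-\eta}^{-\gamma}$, Young's inequality
and $\|\jb\eta^\gamma\hat v\|_1\le C\|v\|_{H^\alpha}$. The second follows from
H\"older's inequality and scaling, since $|\hat\theta|\le1$ gives
$\int\jb\xi^{q(\alpha'+\gamma)}|\hat\theta|^q\le\int\jb\xi^{2\alpha_0}|\hat\theta|^2<\infty$.

Integrating \eqref{mode} against $\jb\xi^{-d-3}$ gives
$E\sup_t\|W_t\|_\F^p\le CN^{-p/2}$. Together with \eqref{scale}, \eqref{mass},
\eqref{wconv} and Step 1, this shows that the event
\[
\Omega_N=\Big\{m_T\le2e^T,\quad h\le1\text{ on }[\tau/2,T]\times\R^d,\quad
\sup_{t\le T}\|W_t\|_\F\le\epsilon^{\alpha'+\gamma+d/2}\Big\}
\]
has probability tending to $1$.

\textbf{Step 3: iteration.} Write $\|\cdot\|_{2,\infty}=\|\cdot\|_2+\|\cdot\|_\infty$
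and $K=1+\sup_{[\tau/2,T]}\|u_t\|_{H^{\alpha'}}$. The following pathwise
statement is proved in Section \ref{aux}.

\begin{lemma}\label{improve}
There are constants $C_*$ and $n$ such that the following holds on $\Omega_N$.
Let $0<\ell\le1$ and $\tau/2\le\sigma\le T-\ell$. Let $v$ be measurable, with
$\|v_t\|_{H^\alpha}\le K$ and $\|h_t-v_t\|_{2,\infty}\le\delta$ for
$t\in[\sigma,T]$. Then there is a measurable $\tilde v$ with
\[
\|\tilde v_t\|_{H^{\alpha'}}\le C_*\ell^{-n},\qquad
\|h_t-\tilde v_t\|_{2,\infty}\le C_*\ell\,\delta\qquad
\text{for }t\in[\sigma+\ell,T].
\]
\end{lemma}

Let $\delta_0=\sup_{[\tau/2,T]}\|h_t-u_t\|_{2,\infty}$. It tends to zero in
probability by \eqref{wconv}, since $\|h_t-u_t\|_2^2\le(m_T+e^T)w_t$. On
$\Omega_N$, start from $v^0=u$ and $\sigma=\tau/2$. Apply the lemma repeatedly,
with $\ell_j=2^{-j-2}\tau$, to produce $v^{j+1}$ from $v^j$. As
$\sum\ell_j=\tau/2$, the domain of each $v^j$ contains $[\tau,T]$. As long as
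the construction continues,
\[
\|h_t-v^j_t\|_{2,\infty}\le\delta_j:=C_*^j\,2^{-j(j-1)/2}\delta_0,\qquad
\|v^{j+1}_t-v^j_t\|_{H^{\alpha'}}\le C2^{nj}.
\]
Interpolation between $L^2$ and $H^{\alpha'}$, with $\kappa=1-\alpha/\alpha'$,
gives
\[
\sum_j\sup_t\|v^{j+1}_t-v^j_t\|_{H^\alpha}
\le C\sum_{j\ge0}(\delta_j+\delta_{j+1})^\kappa\,2^{nj}\le C'\delta_0^\kappa .
\]
Suppose that $C'\delta_0^\kappa\le1$, which has probability tending to $1$. Then,
inductively, $\|v^j_t-u_t\|_{H^\alpha}\le1$. So the hypothesis
$\|v^j_t\|_{H^\alpha}\le K$ persists, and the construction never stops. Since
$v^j_t\to h_t$ in $L^2$, we conclude that
$\sup_{[\tau,T]}\|h_t-u_t\|_{H^\alpha}\le C'\delta_0^\kappa$. This proves (iii).
\qed

\subsection{An auxiliary linear equation}\label{aux}

\begin{proof}[Proof of Lemma \ref{improve}]
Fix $t\in[\sigma+\ell,T]$ and put $t_0=t-\ell$. For a bounded measurable family
$(\mu_s)_{s\in[t_0,t]}$ of signed measures, set
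\[
(J\mu)_s=\int_{t_0}^se^{(s-r)A}\big((1-v_r)\mu_r\big)\,dr .
\]
Consider a norm for which $e^{sA}$ is a contraction and multiplication by
$1-v_r$ is bounded by a constant $L$. In the corresponding supremum norm over
$s$, the operator $J^j$ is bounded by $(L\ell)^j/j!$. Hence
$(I-J)^{-1}=\sum_jJ^j$ is bounded by $e^L$. This applies, with $L$ independent
of $N$, to the total variation, to $H^k$ for $|k|\le\alpha$, to $\|\cdot\|_\F$,
and to
\[
\|\mu\|_*=\big\|\theta_N*|\mu|\big\|_{2,\infty}.
\]

On $[t_0,t]$ we have $f(h)=(1-v)+(v-h)$. Restarting \eqref{mild} at $t_0$ gives
$S=\mu^1+\mu^2+\mu^3$, where $\mu^i=(I-J)^{-1}\nu^i$ and
\[
\nu^1_s=e^{(s-t_0)A}S_{t_0},\quad
\nu^2_s=W_s-e^{(s-t_0)A}W_{t_0},\quad
\nu^3_s=\int_{t_0}^se^{(s-r)A}\big((v_r-h_r)S_r\big)\,dr .
\]
Put $\tilde v_t=\theta_N*(\mu^1_t+\mu^2_t)$. This is a series of iterated
integrals, so it is measurable in $t$. We estimate the three pieces in turn.

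The piece $\mu^1$ solves $\partial_s\mu^1=\Delta\mu^1+(1-v)\mu^1$. Let
$t_0\le s'<s\le t$ and $|k|\le\alpha$. The resolvent bound on $[s',t]$ controls
$\mu^1$ in $H^k$ by $C\|\mu^1_{s'}\|_{H^k}$. Duhamel's formula and \eqref{heat}
then give
\[
\|\mu^1_s\|_{H^{k+1}}\le C(s-s')^{-1/2}\|\mu^1_{s'}\|_{H^k}.
\]
Start from $\|S_{t_0}\|_{H^{-\alpha}}\le Cm_T$ and use this on
$n=\lceil2\alpha\rceil+1$ consecutive intervals of length $\ell/n$. We get
$\|\theta_N*\mu^1_t\|_{H^{\alpha'}}\le\|\mu^1_t\|_{H^{\alpha+1}}\le C\ell^{-n}$.

For the second piece, $\|\mu^2_t\|_\F\le C\sup_s\|W_s\|_\F$. So
$\|\theta_N*\mu^2_t\|_{H^{\alpha'}}\le C$, by \eqref{Fnorm} and the definition of
$\Omega_N$.

Finally, $\|S_r\|_*=\|h_r\|_{2,\infty}\le C$ on $[t_0,t]$, because $h_r\le1$ and
$\|h_r\|_1\le2e^T$. Hence $\|\nu^3_s\|_*\le C\ell\delta$, and
$\|h_t-\tilde v_t\|_{2,\infty}\le\|\mu^3_t\|_*\le C\ell\delta$.
\end{proof}

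\section{Appendix: the counterexamples}

If the initial positions are independent with density $v_0$, then
$E|\hat S_0(\xi)|^2\le|\hat v_0(\xi)|^2+1/N$. By \eqref{scale},
\begin{equation}\label{iid}
E\|h_0\|^2_{H^{\alpha_0}}\le\|v_0\|^2_{H^{\alpha_0}}+C .
\end{equation}

\begin{proof}[Proof of Proposition \ref{counter}(a)]
Assumption (A2) allows the initial density to exceed $1$ by an amount that tends
to zero arbitrarily slowly. The corner of $f$ then limits the regularity.

\textbf{Step 1.} Let $v_0(x)=\lambda^du_0(\lambda x)$, with $\lambda>1$ so close
to $1$ that the sphere $\{v_0=1\}$ lies in the open unit ball $B_1$. Let $v$
solve \eqref{mildu} with this initial value. We claim that
$v\notin L^2(0,T;H^\alpha(B_1))$.

The difference quotients $y_t=(v_{t+\delta}-v_t)/\delta$ solve a heat equation
whose source is bounded in modulus by $|y|$. Also
$\|y_0\|_2\le\|\Delta v_0\|_2+C$. Gronwall's lemma gives $\|y_t\|_2\le C$, and
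then \eqref{heat} gives $\|y_t\|_{H^r}\le Ct^{-r/2}$ for $0\le r<2$, uniformly in
small $\delta$. Thus $\partial_tv_t\in H^r$ for almost every $t$.

Suppose that the claim is false, and fix $r$ with $3/2<r<\min(2,\alpha-2)$. For
almost every $t$,
\[
g(v_t)=\partial_tv_t-\Delta v_t\in H^r(B_1).
\]
By Fubini's theorem and the one-dimensional Sobolev embedding, the continuous
function $g(v_t)$ is then $C^1$ in $B_1$ along almost every line parallel to the
first axis.

On the other hand, \eqref{mildu} shows that $v$ and $\nabla v$ are continuous up
to $t=0$. So for all small $t$, on all such lines close to the axis, $v_t$
crosses the level $1$ inside $B_1$ with nonzero slope. At the crossing $g(v_t)$
has a corner, because $g'(1^-)=-1$ and $g'(1^+)=0$. This contradiction proves
the claim.

\textbf{Step 2.} Take $\lambda_k\downarrow1$, and let $v^k$ be the corresponding
solutions. By Step 1 and the Hahn--Banach theorem, there are
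$\phi_k\in C_c^\infty((0,T)\times B_1)$ of norm one in $L^2(0,T;H^{-\alpha})$
whose space-time pairings satisfy $\langle v^k,\phi_k\rangle>k$.

Fix $k$ and start the particles independently with density $v^k_0$. By
\eqref{iid} the proof of Theorem \ref{thm}(i) applies, since it needs only a
bounded initial density. Hence $P(\langle h^N,\phi_k\rangle>k)\to1$ as
$N\to\infty$. We can therefore let $k=k(N)$ tend to infinity so slowly that,
with initial density $v_0^{k(N)}$,
\begin{equation}\label{blow}
P\big(\langle h^N,\phi_{k(N)}\rangle>k(N)\big)\to1 .
\end{equation}

These initial configurations satisfy (A2) with $\rho_0=\alpha_0$. Indeed, the
$v^k_0$ are bounded in $H^{\alpha_0}$, so \eqref{iid} applies. They converge to
$u_0$ in $L^1$, and the variance of $\langle S_0,\phi\rangle$ is at most
$\|\phi\|_\infty^2/N$.

By \eqref{blow}, the norm of $h^N$ in $L^2(0,T;H^\alpha(B_1))$ tends to infinity
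in probability, so (C3) fails. Suppose that (C2) held. Apply the
Banach--Steinhaus theorem to the continuous linear maps
$\phi\mapsto\langle h^N,\phi\rangle$ from $L^2(0,T;H^{-\alpha})$ to the space of
random variables with convergence in probability. It shows that these pairings
are bounded in probability, uniformly in $N$ and in $\|\phi\|\le1$. This
contradicts \eqref{blow}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}(b)]
Here $d=1$ and $-\frac12<\rho_0<0$. Put
$k=\lceil N\epsilon^{\rho_0+1/2}\rceil$ particles at the origin, and draw the
others independently from $u_0$. We have
$\epsilon^{\rho_0+1/2}\le k/N\le2\epsilon^{\rho_0+1/2}\to0$. Since $\hat\theta$
is bounded and square integrable,
\[
\|\theta_N\|^2_{H^{\rho_0}}\le\int|\xi|^{2\rho_0}|\hat\theta(\epsilon\xi)|^2d\xi
=C\epsilon^{-1-2\rho_0}.
\]
Thus $(k/N)\theta_N$ is bounded in $H^{\rho_0}$. The estimate \eqref{iid} also
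bounds the contribution of the other particles, so (A2) holds.

However, $\|(k/N)\theta_N\|_2\ge\epsilon^{\rho_0}\|\theta\|_2\to\infty$. So the
deterministic nonnegative functions $y^N_t=(k/N)e^{tA}\theta_N$ are unbounded in
$L^\infty(0,T;L^2)$. By the Banach--Steinhaus theorem, there is
$\phi\in L^1(0,T;L^2)$ with $\langle y^N,|\phi|\rangle\to\infty$ along a
subsequence. Equation \eqref{mild} gives $h^N\ge y^N+Z$, and $Z\to0$ in
$L^\infty(0,T;L^2)$ in probability by Lemma \ref{noise}. Therefore
$\langle h^N,|\phi|\rangle\to\infty$ in probability along that subsequence, and
(C1) fails.
\end{proof}

\end{document}
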